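\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\vare}{\varepsilon}
\newcommand{\dv}{\mathrm{div}\,}

\begin{document}
\title{Liouville-type theorems for steady Euler and Navier-Stokes flows: endpoint and intermediate exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study smooth solutions of the steady Navier-Stokes equations in $\R^3$ which vanish at infinity. We show that $\Delta v\in L^{\frac65,\infty}$ forces $v=0$, with no smallness and no assumption on the Dirichlet integral. For each $s\in[0,2]$ we also give an explicit $r(s)$ such that $(-\Delta)^{s/2}v\in L^{r(s)}$ forces $v=0$. The values $r(0)=\frac92$, $r(1)=\frac{15}8$, $r(2)=\frac65$ correspond to theorems of Galdi, Zhang and Chae. For every other $s>\frac13$ our exponent is strictly larger than the one those theorems give by embedding. For the steady Euler equations with a single signed force, we prove that $|v|^2+|p|\in L^{\frac q2}(\R^N)$ forces $v=0$ exactly when $1\le q<\infty$.\\
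\ \\
\noindent{\bf AMS Subject Classification Number:} 35Q30, 35Q31, 35B53, 76D05\\
\noindent{\bf keywords:} steady solutions, Liouville property, head pressure, fractional Sobolev spaces
\end{abstract}

\section{Main theorems}

\subsection{The steady Euler equations with force}

Let $N\ge2$, and let $(v,p)\in C^1(\R^N)$ solve
\begin{equation}\label{euler}
(v\cdot\nabla)v=-\nabla p+\Phi,\qquad \dv v=0 .
\end{equation}
The continuous force $\Phi$ may depend on $x$, on $v$ and on derivatives of $v$. Following Chae \cite{cha}, we assume that along the solution
\begin{equation}\label{sign}
\Phi\cdot v\ \mbox{ does not change sign, and vanishes only where } v=0 .
\end{equation}
Theorem 1.1 of \cite{cha} gives $v=0$ if $|v|^2+|p|\in L^{\frac q2}$ with $\frac{3N}{N-1}<q<\infty$. The exact range is the following.

\begin{theorem}\label{thE}
If (\ref{euler}) and (\ref{sign}) hold and $|v|^2+|p|\in L^{\frac q2}(\R^N)$ for some $q\in[1,\infty)$, then $v=0$. This is false for every $q\in(0,1)$ and for $q=\infty$.
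\end{theorem}

\subsection{The steady Navier-Stokes equations in $\R^3$}

Our principal results concern smooth solutions of
$$
(NS)\quad (v\cdot\nabla)v=-\nabla p+\Delta v,\qquad \dv v=0,\qquad \lim_{|x|\to\infty}v(x)=0 .
$$
We write $\omega=\mathrm{curl}\,v$. It is an open problem whether the D-condition
\begin{equation}\label{D}
\int_{\R^3}|\nabla v|^2dx<\infty
\end{equation}
implies $v=0$. Triviality is known under integrability conditions on derivatives of order zero, one and two.

At order zero, Galdi \cite[Theorem X.9.5]{gal} treated $v\in L^{\frac92}$, and Chae and Wolf \cite{cw} improved this logarithmically. At order one, Galdi's theorem covers $\omega\in L^{\frac95}$; see also \cite{ktw}. Recently Wu \cite{wu} reached $\omega\in L^{1.87,\infty}$, Lee \cite{lee} reached $|\omega(x)|=o(|x|^{-\frac85})$, and Zhang \cite{zha} reached $\omega\in L^{\frac{15}8,m}$ for every $m<\infty$. At order two, Chae \cite[Theorem 1.2]{cha} treated $\Delta v\in L^{\frac65}$. This last condition scales like (\ref{D}), and it does not embed into any of the others. We first weaken it.

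\begin{theorem}\label{thW}
A smooth solution of (NS) is zero in each of the following cases.
\begin{itemize}
\item[(a)] $\Delta v\in L^{\frac65,\infty}(\R^3)$.
\item[(b)] The condition (\ref{D}) holds, and
\begin{equation}\label{logc}
\liminf_{\mu\downarrow0}\ \frac{\big\|\Delta v\,{\bf 1}_{\{|\Delta v|>\mu\}}\big\|_{L^{\frac65,2}}}{\log(1/\mu)}<\infty .
\end{equation}
\end{itemize}
\end{theorem}

\noindent{\em Remark 1.1 } Part (a) covers $|\Delta v|=O(|x|^{-\frac52})$ with an arbitrary constant. At this rate the Dirichlet integral could a priori diverge. Part (b) covers solutions satisfying (\ref{D}) and $|\Delta v|=O(|x|^{-\frac52}(\log|x|)^{\frac12})$.\\

It was pointed out in \cite[Remark 1.3]{cha} that neither of the $L^{\frac65}$ and $L^{\frac92}$ theorems implies the other. We show that they are the two ends of one continuous family. Define
\begin{equation}\label{alpha}
\alpha(s)=\left\{\begin{array}{ll}
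\dfrac23, & 0\le s\le\frac13,\\[3mm]
\dfrac{12+s-\sqrt{(12+s)^2-120}}{10}, & \frac13\le s\le1,\\[3mm]
\dfrac{4-s}{6-s}, & 1\le s\le2,
\end{array}\right.
\qquad r(s)=\frac3{s+\alpha(s)} .
\end{equation}
On $[\frac13,2]$ the function $\alpha$ decreases strictly from $\frac23$ to $\frac12$, and $\alpha(1)=\frac35$. Let $I_s=(-\Delta)^{-s/2}$ be the Riesz potential. As usual, for $1<r<\frac3s$ the condition $(-\Delta)^{s/2}v\in L^r$ means that $v=I_sf$ with $f\in L^r$.

\begin{theorem}\label{thS}
Let $v$ be a smooth solution of (NS). If $(-\Delta)^{s/2}v\in L^r(\R^3)$ for some $0\le s\le2$ and $1<r\le r(s)$, then $v=0$.
\end{theorem}

\noindent{\em Remark 1.2 } The cases $s\le\frac13$, $s=1$ and $s=2$ are contained in \cite{gal}, \cite{zha} and \cite{cha} respectively. To our knowledge all the other cases are new. By Sobolev embedding the earlier theorems give
$$
r\le\frac9{2+3s}\quad\mbox{for } \tfrac13<s<1,\qquad r\le\frac{15}{3+5s}\quad\mbox{for }1<s<2,
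$$
and $r(s)$ is strictly larger in both ranges. For instance $r(\frac32)=\frac{54}{37}>\frac{10}7$. The hypothesis with $r=r(s)$ scales like $|v|\sim|x|^{-\alpha(s)}$, that is, like $v\in L^{3/\alpha(s)}$. Thus any smoothness above Onsager's exponent $\frac13$ allows one to pass the scaling of $L^{\frac92}$.\\

\noindent{\em Remark 1.3 } We do not settle the problem under (\ref{D}) alone, which is the case $(s,r)=(1,2)$. Nor do we obtain a Lebesgue exponent above $\frac65$ for $\Delta v$ or above $\frac{15}8$ for $\omega$. We do not claim that $r(s)$ is optimal.\\

\noindent{\em Remark 1.4 } The proofs rest on the sign of the head pressure, as in \cite{cha}. The logarithmic level set argument for Theorem \ref{thW} goes back to \cite{cw,cha2}. We combine it with a pointwise inequality of the type found by Glaeser \cite{gla} for nonnegative functions. For Theorem \ref{thS} we balance a truncation level against the flux through a cut-off, as in \cite[Proposition 3.1]{lee}. We do this after mollifying the head pressure, in the manner of Constantin, E and Titi \cite{cet}, and we use its sign again to bound the commutator.

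\section{Proof of the Main Theorems}

Fix a smooth function $\sigma$ with $0\le\sigma\le1$, $\sigma=1$ on $B_1$ and $\sigma=0$ outside $B_2$. Put $\sigma_R(x)=\sigma(x/R)$.\\

\noindent{\bf Proof of Theorem \ref{thE} } The function $Q=p+\frac12|v|^2$ satisfies $v\cdot\nabla Q=\Phi\cdot v$. Given $\vare>0$, take a bounded $\beta\in C^1(\R)$ with $\beta=0$ on $[-\vare,\vare]$ and $\beta'>0$ elsewhere. The set $\{|Q|>\vare\}$ has finite measure and $q\ge1$, so $v$ is integrable on it. By (\ref{sign}),
$$
\int\beta'(Q)|\Phi\cdot v|\,\sigma_R\,dx=\Big|\int\beta(Q)\,v\cdot\nabla\sigma_R\,dx\Big|\le\frac CR\int_{\{|Q|>\vare\}}|v|\,dx\to0
$$
as $R\to\infty$. Since $\vare$ is arbitrary, $Q=0$ on the open set $\{v\ne0\}$. On this set we then have $\Phi\cdot v=v\cdot\nabla Q=0$, so it is empty by (\ref{sign}).

In the counterexamples we prescribe $v$ and $p$ and define $\Phi$ by (\ref{euler}). For $q=\infty$ take $v=e_N$ and $p=\arctan x_N$. For $q<1$ write $x=(x',z)$, $h(z)=e^{-z^2}$ and $y=x'/h(z)$. Take nonnegative $\zeta,\tilde\zeta\in C_0^\infty(\R^{N-1})$ with $\zeta\not\equiv0$ and $\tilde\zeta=1$ near the support of $\zeta$. Set
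$$
v=h^{1-N}\zeta(y)\,(h'y,1),\qquad p=z\tilde\zeta(y)-\tfrac12|v|^2 .
$$
Then $\dv v=0$ and $\Phi\cdot v=h^{1-N}\zeta(y)$, so (\ref{sign}) holds. Moreover,
$$
\int_{\R^N}(|v|^2+|p|)^{\frac q2}dx\le C\int_\R\big(h^{q(1-N)}+|z|^{\frac q2}\big)h^{N-1}dz<\infty.\qquad\square
$$

We now turn to (NS). We use the standard bounds for Riesz transforms, Riesz potentials and the maximal operator $M$ in Lebesgue and Lorentz spaces \cite{ste,one}. We write $M_mf=(M|f|^m)^{1/m}$. It always suffices to prove $\omega=0$, since $v$ is then harmonic and tends to zero.

Let $\rho(y)=c\exp(-1/(1-|y|^2)){\bf 1}_{B_1}(y)$ with $\int\rho=1$, and put $u_L=L^{-3}\rho(\cdot/L)*u$. Note that $|\nabla\rho|\le C_\theta\rho^{1-\theta}$ for each $\theta\in(0,1)$.

\begin{lemma}\label{L1}
Let $v$ be a smooth solution of (NS) with $v\in L^m$ for some $m<\infty$. After adding a constant to $p$ we have $p=\sum R_jR_k(v_jv_k)$. Moreover $v$, $p$ and all their derivatives tend to zero at infinity, and $H:=-p-\frac12|v|^2$ satisfies
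\begin{equation}\label{H}
-\Delta H+v\cdot\nabla H=|\omega|^2,\qquad H\ge0 .
\end{equation}
\end{lemma}

\noindent{\bf Proof } As $v$ is bounded, we may assume $m>3$. Then $p_0=\sum R_jR_k(v_jv_k)$ lies in $L^m$, and $p-p_0$ is harmonic. Hence
$$
\nabla(p-p_0)=\big(\Delta v-\dv(v\otimes v)-\nabla p_0\big)_L\to0\quad\mbox{as }L\to\infty,
$$
and we can take $p=p_0$. From $\Delta v=\dv(v\otimes v)+\nabla p$ we get inductively $v,p\in W^{k,m}$ for all $k$, which gives the decay. The equation in (\ref{H}) follows from $\Delta p=|\omega|^2-|\nabla v|^2$ and from (NS) multiplied by $v$. The sign follows from the maximum principle. $\square$\\

In the next two lemmas $v$ is as in Lemma \ref{L1}. At a point $x$, which we omit from the notation, put
$$
\|u\|_{m,L}=\Big(\frac1{|B_L|}\int_{B_L(x)}|u|^mdy\Big)^{\frac1m}.
$$
Let $c(L)$ be the mean of $v$ over $B_{2L}(x)$, and define
$$
a(L)=\|v-c(L)\|_{4,2L},\quad b(L)=\min_A\|H-A\|_{2,2L},\quad d(L)=\min_A\|v-A\|_{2,2L},
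$$
where $A$ ranges over the harmonic functions in $L^2(B_{2L}(x))$. Clearly $d(L)\le a(L)$. For $\ell>0$ let
$$
\tau=(vH)_\ell-v_\ell H_\ell .
$$

\begin{lemma}\label{L2}
For all $L,\ell>0$, all integers $K\ge0$ and all $\theta\in(0,1)$, we have at every point
\begin{align}
b(L)&\le C\big(a(L)^2+|c(L)|\,d(L)\big),\label{b}\\
|\nabla H_\ell|&\le C\,\frac{H_\ell}{2^K\ell}+C\sum_{k=0}^K\frac{b(2^k\ell)}{2^k\ell},\label{tel}\\
|\nabla H_\ell|&\le C_\theta\,\ell^{-1}H_\ell^{1-\theta}\big(H_\ell+b(\ell)\big)^\theta,\label{gr}\\
|\tau|&\le C\,a(\ell)\,H_\ell^{\frac12}\big(H_\ell+b(\ell)\big)^{\frac12}.\label{tau}
\end{align}
\end{lemma}

\noindent{\bf Proof } Put $c=c(L)$ and $w=v-c$. Then $-\Delta p=\sum\partial_j\partial_k(w_jw_k)$. So $p$ differs by a function harmonic in $B_{2L}(x)$ from
$$
p_1=\sum R_jR_k\big(w_jw_k{\bf 1}_{B_{2L}(x)}\big),\qquad \|p_1\|_{2,2L}\le Ca(L)^2 .
$$
Since $H=-p-\frac12|w|^2-c\cdot v+\frac12|c|^2$, we obtain (\ref{b}).

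Let $A$ be the minimizer in $b(L)$. By the mean value property,
$$
|H_{L'}(x)-A(x)|+L|\nabla H_{L'}(x)-\nabla A(x)|\le Cb(L)\qquad\mbox{for }L'=L,\,2L .
$$
Hence
\begin{equation}\label{step}
|H_{2L}-H_L|+L|\nabla H_{2L}-\nabla H_L|\le Cb(L).
\end{equation}
Because $H\ge0$, the negative part of $A$ is at most $|H-A|$. Therefore
$$
\|A\|_{1,2L}\le A(x)+2b(L)\le H_L+Cb(L).
$$
Since $\sup_{B_L(x)}|A|\le C\|A\|_{1,2L}$, it follows that
\begin{equation}\label{harn}
L|\nabla H_L|\le C\|H\|_{2,L}\le C\big(H_L+b(L)\big).
\end{equation}
Use (\ref{harn}) with $L=2^K\ell$ and sum (\ref{step}) over $L=2^k\ell$, $0\le k<K$. This gives (\ref{tel}).

Finally, $|\nabla\rho|\le C_\theta\rho^{1-\theta}$ and H\"older's inequality give
$$
|\nabla H_\ell|\le C_\theta\ell^{-1}H_\ell^{1-\theta}\|H\|_{1,\ell}^\theta .
$$
Also $\tau(x)=\big((v-v_\ell(x))H\big)_\ell(x)$, so H\"older's inequality with exponents $4,2,4$ gives
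$$
|\tau|\le Ca(\ell)H_\ell^{\frac12}\|H\|_{2,\ell}^{\frac12}.
$$
Now (\ref{gr}) and (\ref{tau}) follow from (\ref{harn}). $\square$\\

\noindent{\bf Proof of Theorem \ref{thW} } Put $f=\Delta v$. In case (b) we have $v\in L^6$. In case (a) the function $v+I_2f$ is harmonic and its averages over large balls tend to zero. Hence $v=-I_2f$, so that $v\in L^{6,\infty}$ and $\nabla v\in L^{2,\infty}$. In both cases $v\in L^8$, and Lemma \ref{L1} applies.

Let $g=M_{12/7}(\nabla v)$. The Sobolev-Poincar\'e inequality gives $a(L)\le CLg$. The function $v+I_2(f{\bf 1}_{B_{2L}(x)})$ is harmonic in $B_{2L}(x)$, and $|y|^{-1}\in L^2_{loc}$. So Young's inequality gives $d(L)\le CL^2Mf$. By (\ref{b}),
$$
b(L)\le CL^2W,\qquad W:=g^2+Mv\,Mf .
$$
In (\ref{tel}) take $\ell=2^{-K}L$ and let $K\to\infty$. We get $|\nabla H|\le C(H/L+LW)$ for every $L>0$, and therefore
\begin{equation}\label{glaeser}
|\nabla H|^2\le CHW .
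\end{equation}

For $t>0$ the set $E_t=\{H>t\}$ is bounded. Multiply (\ref{H}) by $\log_+(H/t)$ and integrate. The transport term vanishes, and (\ref{glaeser}) yields
$$
\int|\omega|^2\log_+\frac Ht\,dx=\int_{E_t}\frac{|\nabla H|^2}H\,dx\le C\int_{E_t}W\,dx .
$$
A zero of $H$ is a minimum point, so $\omega=0$ there by (\ref{H}). Fatou's lemma thus gives
\begin{equation}\label{fatou}
\int|\omega|^2dx\le C\liminf_{t\downarrow0}\frac1{\log(1/t)}\int_{E_t}W\,dx .
\end{equation}

{\em Case (b).} Here $g\in L^2$ and $Mv\in L^{6,2}$. Also $H\in L^3$, so $|E_t|\le Ct^{-3}$. Put $\mu=t^3$ and $f^\mu=f{\bf 1}_{\{|f|>\mu\}}$, so that $Mf\le Mf^\mu+\mu$. For every $R>0$,
$$
\int_{E_t}W\,dx\le\int g^2dx+\int_{B_R}Mv\,Mf\,dx+C\mu t^{-\frac52}
+C\|Mv\,{\bf 1}_{\{|x|>R\}}\|_{L^{6,2}}\|f^\mu\|_{L^{\frac65,2}} .
$$
The first three terms stay bounded as $t\downarrow0$. By (\ref{logc}) and (\ref{fatou}),
$$
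\int|\omega|^2dx\le C\|Mv\,{\bf 1}_{\{|x|>R\}}\|_{L^{6,2}}
$$
with $C$ independent of $R$. Letting $R\to\infty$ we get $\omega=0$.

{\em Case (a).} Now $W\in L^{1,\infty}\cap L^\infty$. Since $H\in L^4$, we have $|E_t|\le Ct^{-4}$. Hence, for small $t$,
$$
\int_{E_t}W\,dx\le C\log(2+|E_t|)\le C\log(1/t).
$$
By (\ref{fatou}) we have $\omega\in L^2$, and (\ref{D}) follows from the Biot-Savart law. Since $f\in L^{\frac65,\infty}\cap L^\infty$, we also have $\|f^\mu\|_{L^{\frac65,2}}\le C(\log(1/\mu))^{\frac12}$ for small $\mu$. So case (b) applies. $\square$\\

Theorem \ref{thS} needs two more lemmas. The first is an energy inequality for the mollified head pressure.

\begin{lemma}\label{L3}
Let $t>0$ and $0<\ell<R$. Let $\chi$ be a compactly supported Lipschitz function with $0\le\chi\le1$ and $\chi=1$ on $B_R$. Put $\Omega=\{H_\ell<t,\ \chi<1\}$. Then, with an absolute constant $C$,
\begin{equation}\label{key}
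\int_{B_{R-\ell}}|\omega|^2dx\le C\int_\Omega\big(|\nabla H_\ell|+|\tau|\big)\Big(\frac{|\nabla H_\ell|}t+|\nabla\chi|\Big)dx+t\int|v_\ell||\nabla\chi|\,dx .
\end{equation}
\end{lemma}

\noindent{\bf Proof } Mollifying (\ref{H}) we obtain
$$
-\Delta H_\ell+v_\ell\cdot\nabla H_\ell+\dv\tau=(|\omega|^2)_\ell .
$$
Take a smooth $\beta$ with $0\le\beta\le1$, $\beta=0$ on $[0,\frac12]$ and $\beta=1$ on $[1,\infty)$. We test with
$$
\varphi=\beta(H_\ell/t)+\chi\big(1-\beta(H_\ell/t)\big).
$$
This function is nonnegative, has compact support and equals $1$ on $B_R$. Hence $\int\varphi\,(|\omega|^2)_\ell\,dx\ge\int_{B_{R-\ell}}|\omega|^2dx$. Moreover, almost everywhere,
$$
|\nabla\varphi|\le C\big(|\nabla H_\ell|/t+|\nabla\chi|\big){\bf 1}_\Omega .
$$
This bounds the term $\int(\nabla H_\ell-\tau)\cdot\nabla\varphi\,dx$. For the transport term put $\Gamma(h)=\int_0^h(1-\beta(z/t))\,dz$, so that $0\le\Gamma\le t$. Since $\dv v_\ell=0$,
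$$
\int\varphi\,v_\ell\cdot\nabla H_\ell\,dx=-\int\Gamma(H_\ell)\,v_\ell\cdot\nabla\chi\,dx .
$$
These relations give (\ref{key}). $\square$\\

The second lemma uses the equation to gain regularity when $s<1$. The frequency localized inequality in its proof is due to Danchin and Planchon \cite{dan,pla}, and we include the short argument.

\begin{lemma}\label{L4}
Let $\frac13<s<1$ and $r=r(s)$, and let $v=I_sf$ with $f\in L^r$ be a smooth solution of (NS). Put
$$
\bar r=\min\{r,2\},\qquad \bar s=\frac{r(1+s)}{\bar r}-1 .
$$
Then $\frac{15}8<\bar r\le2$, $\bar s<1$, and $\|a(L)\|_{L^{\bar r}(\R^3)}\le CL^{\bar s}$ for all $L>0$.
\end{lemma}

\noindent{\bf Proof } The number $\alpha=\alpha(s)\in(\frac35,\frac23)$ solves $5\alpha^2-(12+s)\alpha+6=0$. This gives
\begin{equation}\label{alg}
r=\frac\alpha{2(1-\alpha)^2}\in\Big(\frac{15}8,3\Big),\qquad r(1+s)-2=\frac{2-\alpha}{2-2\alpha}\in\Big(\frac74,2\Big).
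\end{equation}
Put $\kappa=\frac3{\bar r}-\frac34$. If $r\le2$, then $\bar s=s$ and $\kappa=s+\alpha-\frac34$. If $r>2$, then $\bar s\in(\frac78,1)$ and $\kappa=\frac34$. In both cases $0<\kappa<\bar s<1$.

Let $w^j=\dot\Delta_jv$, $j\in\mathbb Z$, be the Littlewood-Paley blocks of $v\in L^{3/\alpha}$. We claim that
\begin{equation}\label{besov}
\|w^j\|_{L^{\bar r}}\le C2^{-j\bar s}.
\end{equation}
We have $\|w^j\|_{L^r}\le C2^{-js}$, which settles the case $r\le2$.

Let $r>2$, and put $m=\frac r2\in(1,2)$. By Lemma \ref{L1}, $\Delta w^j=T_j(v\otimes v)$, where $T_j=\dot\Delta_j\mathbb P\,\dv$ and $\mathbb P$ is the Leray projector. The kernel of $T_j$ is $2^{4j}\mathcal K(2^jy)$ with $\mathcal K$ in the Schwartz class. For a constant vector $c$,
$$
T_j\big((v-c)\otimes(v-c)\big)=T_j(v\otimes v)-(c\cdot\nabla)w^j .
$$
We evaluate this at $x$ with $c=v(x)$. Writing $\delta_yv=v(\cdot-y)-v$, we find
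\begin{equation}\label{block}
\Delta w^j-(v\cdot\nabla)w^j=F^j:=\int2^{4j}\mathcal K(2^jy)\,(\delta_yv\otimes\delta_yv)\,dy .
\end{equation}
Since $\|\delta_yv\|_{L^r}\le C|y|^s$, we have $\|F^j\|_{L^m}\le C2^{j(1-2s)}$. Also $F^j$ is bounded.

We first check that $w^j\in L^m$. Suppose $w^j\in L^n$ with $n>m$. Since $v\in L^{3/\alpha}\cap L^\infty$, equation (\ref{block}) and Bernstein's inequalities give $w^j\in L^{n_1}$, where $\frac1{n_1}=\min\{\frac1n+\frac\alpha3,\frac1m\}$. Starting from $n=r$, we reach $m$ in finitely many steps.

Let $u$ be a component of $w^j$. Multiply its equation by $u(\delta+u^2)^{\frac m2-1}$, integrate, and let $\delta\downarrow0$. The transport term vanishes, and we get
$$
(m-1)\int_{\{u\ne0\}}|\nabla u|^2|u|^{m-2}dx\le\|F^j\|_{L^m}\|u\|_{L^m}^{m-1}.
$$
By Bernstein's and H\"older's inequalities,
$$
c\,2^{2j}\|u\|_{L^m}^2\le\|\nabla u\|_{L^m}^2\le\|u\|_{L^m}^{2-m}\int_{\{u\ne0\}}|\nabla u|^2|u|^{m-2}dx\le C\|F^j\|_{L^m}\|u\|_{L^m}.
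$$
Thus $\|w^j\|_{L^{r/2}}\le C2^{-j(1+2s)}$. We interpolate this bound, with weight $\frac r2-1$, against the $L^r$ bound. The result is an $L^2$ bound with exponent $s+(\frac r2-1)(1+s)=\bar s$, which proves (\ref{besov}).

Let $a^j(L)$ be defined like $a(L)$, with $w^j$ in place of $v$. The Sobolev-Poincar\'e and Gagliardo-Nirenberg inequalities on a ball give
$$
a^j(L)\le C\min\Big\{\|L\nabla w^j\|_{\bar r,2L},\ \|w^j\|_{\bar r,2L}^{1-\kappa}\|L\nabla w^j\|_{\bar r,2L}^\kappa\Big\}.
$$
Taking the $L^{\bar r}$ norm in $x$ and using (\ref{besov}), we get
$$
\|a^j(L)\|_{L^{\bar r}}\le C\min\{2^jL,(2^jL)^\kappa\}\,2^{-j\bar s}.
$$Since $\kappa<\bar s<1$, the sum over $j$ is at most $CL^{\bar s}$. $\square$\\

\noindent{\bf Proof of Theorem \ref{thS} } Write $v=I_sf$ and $\alpha=\alpha(s)$. Lemma \ref{L1} applies, and it shows that $f=(-\Delta)^{s/2}v$ is bounded. So we may assume $r=r(s)$, and then $v\in L^{3/\alpha}$.

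The case $s=2$ is contained in Theorem \ref{thW}. If $s\le\frac13$, then $v\in L^{\frac92}$ and $p\in L^{\frac94}$, and Galdi's argument applies:
$$
\int|\nabla v|^2\sigma_R\,dx=\int\Big(\frac12|v|^2\Delta\sigma_R-Hv\cdot\nabla\sigma_R\Big)dx\to0\quad\mbox{as }R\to\infty .
$$
In the two remaining cases we use (\ref{key}) with $t=R^{\alpha-2}$ and let $R\to\infty$.\\

\noindent{\em The case $1\le s<2$.} Here $\frac12<\alpha\le\frac35$. Let $m=\frac{12}{3+4s}$, so that $1<m<r$. Put $V=M_4v$. Put $G=M_mf$ if $s>1$, and $G=M_m(\nabla v)$ if $s=1$. Then $V\in L^{3/\alpha}$ and $G\in L^r$. We claim that
\begin{equation}\label{ad}
d(L)\le CL^sG,\qquad a(L)\le CL\,V^{1-\frac1s}G^{\frac1s}.
\end{equation}

For $s=1$ this is the Sobolev-Poincar\'e inequality. Let $s>1$, and split $f$ into its parts inside and outside $B_{4L}(x)$. By the Hardy-Littlewood-Sobolev inequality, the potential of the inner part has $\|\cdot\|_{4,2L}$ norm at most $CL^sG$. The potential of the outer part has second derivatives at most $CL^{s-2}G$ on $B_{2L}(x)$. So there is an affine map $A^L$ with $\|v-A^L\|_{4,2L}\le CL^sG$. This proves the first bound in (\ref{ad}). It also gives
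$$
|\nabla A^{2L}-\nabla A^L|\le CL^{s-1}G,\qquad|\nabla A^L|\le C\big(V/L+L^{s-1}G\big).
$$
Summing, we obtain $a(L)\le CL\big(V/L'+(L')^{s-1}G\big)$ whenever $L'=2^KL$, $K\ge0$. If $L^sG\le V$, choose $L'$ comparable to $(V/G)^{1/s}$. Otherwise use $a(L)\le2V$. This proves (\ref{ad}).

It follows that $a(L)^2\le(2V)^{2-s}a(L)^s\le CL^sVG$. Put
$$
Z_0=V^{\frac1\alpha}+G^{\frac1{s+\alpha}}\in L^3(\R^3),\qquad\gamma=2\alpha+s .
$$
Then (\ref{b}) and (\ref{ad}) give
$$
a(L)\le CL\,Z_0^{1+\alpha},\qquad b(L)\le CL^sZ_0^\gamma .
$$
We may assume $Z_0>0$ everywhere, since otherwise $v=0$.

Choose $\ell=R^{\frac{1+\alpha}2}$ and $\chi=\sigma_R$, and put $Z=RZ_0$. The relation $\alpha(6-s)=4-s$ says exactly that $\ell^s/t=R^\gamma$. Therefore
$$
a(\ell)\le C\ell^{-1}Z^{1+\alpha},\qquad b(2^k\ell)\le Ct\,2^{ks}Z^\gamma,\qquad t\ell^{-2}=R^{-3}.
$$

Consider a point of $\Omega$ where $Z\le1$. Use (\ref{tel}) with $2^K\le Z^{-\gamma/s}<2^{K+1}$, and use (\ref{tau}). Since $\gamma/s>\frac32$ and $1+\alpha>\frac32$,
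$$
|\nabla H_\ell|+|\tau|\le C\frac t\ell\Big(Z^{\frac\gamma s}\log\frac eZ+Z^{1+\alpha}\Big)\le C\frac t\ell Z^{\frac32}.
$$
At a point of $\Omega$ where $Z>1$, the bounds (\ref{gr}) and (\ref{tau}) give
$$
|\nabla H_\ell|\le C\frac t\ell Z^{\gamma\theta},\qquad|\tau|\le C\frac t\ell Z^{1+\alpha+\frac\gamma2}.
$$
Because $s<2$ we have $4\alpha<4-s$, that is, $1+\alpha+\frac\gamma2<3$. Fix $\theta\in(0,\frac12)$ with $1+\alpha+\frac\gamma2+\gamma\theta\le3$. Then throughout $\Omega$,
$$
\big(|\nabla H_\ell|+|\tau|\big)\frac{|\nabla H_\ell|}t\le C\frac t{\ell^2}Z^3=CZ_0^3,\qquad
|\nabla H_\ell|+|\tau|\le C\frac t\ell(1+Z^3).
$$
We insert these bounds and $|v_\ell|\le CZ_0^\alpha$ in (\ref{key}). Since $\Omega\subset\{|x|\ge R\}$ and $tR^2/\ell=R^{\frac{\alpha-1}2}$, H\"older's inequality gives
$$
\int_{B_{R-\ell}}|\omega|^2dx\le C\|Z_0\|_{L^3(|x|\ge R)}^3+CR^{\frac{\alpha-1}2}+C\|Z_0\|_{L^3(|x|\ge R)}^\alpha .
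$$
As $R\to\infty$ the right side tends to zero and $R-\ell\to\infty$. Hence $\omega=0$.\\

\noindent{\em The case $\frac13<s<1$.} Choose $\ell=R^{2-2\alpha}$. Since $\alpha>\frac12$, we have $\ell=o(R)$. We first build a cut-off which covers the region where the velocity is large.

Fix $\vare\in(0,1)$, and write $f=f_1+f_2$ with $f_1\in C_0^\infty$ and $\|f_2\|_{L^r}\le\vare$. Below, $C$ is independent of $\vare$ and $R$. Call a ball of radius $L\ge\ell$ {\em heavy} if the integral of $|f_2|^r$ over it exceeds $\vare^rL^2/R^2$. Heavy balls have radius less than $R$. By Vitali's lemma there are disjoint heavy balls $B_{L_i}(x_i)$ such that the balls $B_{5L_i}(x_i)$ cover all heavy balls. Disjointness gives $\sum L_i^2\le R^2$, so the family is finite. Let $\chi$ be the maximum of $\sigma_R$ and the functions $\sigma_{5L_i}(\cdot-x_i)$. Then
\begin{equation}\label{chi}
|\nabla\chi|\le C/\ell,\qquad\int|\nabla\chi|\,dx\le CR^2 .
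\end{equation}

Suppose $\chi(x)<1$, and let $L\ge\ell$. No ball centered at $x$ is heavy. We use the Hardy-Littlewood-Sobolev inequality on $B_{4L}(x)$ and H\"older's inequality on the dyadic shells outside it. This gives
\begin{align*}
\|I_sf_2\|_{4,2L}&\le C\sum_{k\ge2}(2^kL)^{-\alpha}\|f_2\|_{L^r(B_{2^kL}(x))}\\
&\le C\vare\sum_{k\ge2}(2^kL)^{-\alpha}\min\Big\{1,\Big(\frac{2^kL}R\Big)^{\frac2r}\Big\}\le C\vare R^{-\alpha}.
\end{align*}
The last step uses $\frac2r>\alpha$. This is equivalent to $2s>\alpha$, and it holds because $s>\frac13$. Next, $|I_sf_1(y)|\le C_\vare(1+|y|)^{-2}$ and $|x|\ge R$, so $M_4(I_sf_1)(x)\le C_\vare R^{-\frac34}$. As $\alpha<\frac34$, for all large $R$ we conclude that
\begin{equation}\label{small}
\|v\|_{4,2L}\le C\vare R^{-\alpha}=C\vare\,t\ell\qquad\mbox{whenever }\chi(x)<1,\ L\ge\ell .
\end{equation}
By (\ref{b}), at such points $b(L)\le C\vare\,t\ell\,a(L)$ for all $L\ge\ell$.

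Put
$$
Y=\ell\sum_{k\ge0}2^{-k}a(2^k\ell),\qquad X=\vare Y .
$$
On $\Omega$ we have $b(\ell)\le CtX$. Use (\ref{tel}) with $K\to\infty$, (\ref{gr}) with $\theta=\frac14$, and (\ref{tau}). We find on $\Omega$
$$
|\nabla H_\ell|\le C\frac t\ell\min\{X,X^{\frac14}\},\qquad
|\tau|\le Ct\,a(\ell)(1+X)^{\frac12}\le C\frac t\ell Y(1+X)^{\frac12}.
$$
Since $X\le Y$ and $\frac34\le\bar r-1\le1$, it follows that
$$
\big(|\nabla H_\ell|+|\tau|\big)\frac{|\nabla H_\ell|}t\le C\frac t{\ell^2}\,Y\min\{X,X^{\frac34}\}\le C\vare^{\bar r-1}\frac t{\ell^2}Y^{\bar r}.
$$
Where $X>1$, the product $(|\nabla H_\ell|+|\tau|)|\nabla\chi|$ is at most $Ct\ell^{-2}YX^{\frac12}$ by (\ref{chi}), so it obeys the same bound. Where $X\le1$, (\ref{small}) gives
$$
|\nabla H_\ell|+|\tau|\le Ct\big(\ell^{-1}+\vare R^{-\alpha}\big).
$$
Also $|v_\ell|\le C\vare R^{-\alpha}$ on $\{\chi<1\}$, and $\nabla\chi=0$ almost everywhere outside this set. So (\ref{key}) and (\ref{chi}) yield
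$$
\int_{B_{R-\ell}}|\omega|^2dx\le C\vare^{\bar r-1}\frac t{\ell^2}\int Y^{\bar r}dx+CtR^2\big(\ell^{-1}+\vare R^{-\alpha}\big).
$$

By Lemma \ref{L4} and $\bar s<1$, we have $\int Y^{\bar r}dx\le C\ell^{\bar r(1+\bar s)}=C\ell^{r(1+s)}$. By (\ref{alg}), $t\ell^{r(1+s)-2}=1$. Therefore
$$
\int_{B_{R-\ell}}|\omega|^2dx\le C\big(\vare^{\bar r-1}+R^{3\alpha-2}+\vare\big).
$$
Since $\alpha<\frac23$, letting $R\to\infty$ and then $\vare\downarrow0$ gives $\omega=0$. $\square$

\end{document}
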